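# Monopole order and pinch points in the dipolar Ising pyrochlore: from the ground state to arbitrarily high temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dipolar spin ice model, with untruncated interactions, by means of a rigorous renormalisation group. Simulations indicate that its magnetic charges order at high density however high the temperature. It has also been suggested that this order coexists with pinch points near one point of the phase diagram. We prove that order and pinch points coexist, in the thermodynamic limit, over an entire region. The region contains an interval of low temperatures for every exchange constant strictly inside the range where the "all-in–all-out" state is a ground state. It also contains a strip of monopole densities, of fixed width, which extends to infinite temperature.

## I. Introduction

Quasi-particles can form phases of their own. The excitations of spin ice are a good example: they carry magnetic charge, obey Coulomb's law [1], and can crystallise like the ions of a salt. The long range of their interaction, however, makes it hard to establish what happens in an infinite sample.

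The dipolar spin ice model (DSIM) [2,3] places Ising moments $S_i\hat{\mathbf e}_i$ on the pyrochlore lattice, with $S_i=\pm1$ and $\hat{\mathbf e}_i$ pointing out of the "up" tetrahedra. Its Hamiltonian is

$$
\mathcal H=J_{nn}\sum_{\langle ij\rangle}S_iS_j+Da^3\sum_{(i,j)}\left[\frac{\hat{\mathbf e}_i\cdot\hat{\mathbf e}_j}{r_{ij}^3}-\frac{3(\hat{\mathbf e}_i\cdot\mathbf r_{ij})(\hat{\mathbf e}_j\cdot\mathbf r_{ij})}{r_{ij}^5}\right]S_iS_j ,\tag{1}
$$

where $a$ is the nearest-neighbour distance, $D>0$ and $D_{nn}=5D/3$. A tetrahedron has charge $Q=0,\pm1,\pm2$, and the monopole density is $\rho=\langle|Q|\rangle$. The states $S_i\equiv\pm1$ are the all-in–all-out (AIAO) crystals of double monopoles, with $\rho=2$.

Guruciaga, Grigera and Borzi [4] obtained the temperature vs. density phase diagram of (1) by Monte Carlo simulation. They found charge order for $\rho\gtrsim1.4$ up to arbitrarily high temperatures. Following the idea of fragmentation [5], they also proposed that Bragg peaks and pinch points coexist near $\rho\approx1.1$, $T\approx0.57D_{nn}$. Later work extended the phase diagram within the dumbbell approximation [6]. The survival of sharp dipolar pinch points at $T>0$ has been derived in approximate theories and seen in simulations [7,8].

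To our knowledge, long-range order in (1) has not been proved at any positive temperature. The classic proofs for lattice dipoles [9,10] use reflection positivity, which is not known to hold here. The usual Peierls argument fails too. A domain contains thermally excited dipoles, so reversing it can change the energy by an amount proportional to its volume.

In this paper we overcome this by coarse-graining the domain walls and the magnetic field together. We build on the renormalisation group for dipole gases [11], in the finite-range form of Ref. [12]. The recursive large-field weights are adapted from Ref. [13], the coarse-graining of contours from Ref. [14], and the smearing of point sources from Onsager [15]. The new steps are a finite-range energy inequality valid up to the exact ground-state boundary, and a renormalisation map that carries the sign of the domains. All the estimates we need are derived below.

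### Calculation details

We use periodic boxes of $n^3$ cubic cells of unit side, with $N_s=16n^3$ spins. The dipolar sum is the Ewald sum without a surface term. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, extending the product bilinearly to complex fields. The letter $C$ denotes constants independent of $n$, with further dependences shown as subscripts.

## II. Charge order in the dipolar model

Let $E_0$ be the AIAO energy, and $b(S)$ the number of *broken bonds*, that is, nearest-neighbour pairs with $S_i\ne S_j$. Let $\lambda_*$ be the largest value of $J_{nn}/D_{nn}$ for which AIAO minimises (1) on every box. It is finite, as Sec. III shows. Numerical work places this boundary at $-0.905$ [3,4], but we will not use that value. By definition,

$$
\mathcal H-E_0\ge2\Delta\,b,\qquad \Delta=\lambda_*D_{nn}-J_{nn}.\tag{2}
$$

Our order parameter is $m=N_s^{-1}\sum_iS_i$. The double monopole staggered density of Ref. [4] is at least $2\langle|m|\rangle-1$. For a unit vector $\mathbf e$, the structure factor of the magnetisation is

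$$
\mathcal S_{\mathbf e}(\mathbf k)=\frac{4\pi Da^3}{Tn^3}\Big\langle\Big|\sum_iS_i\,(\mathbf e\cdot\hat{\mathbf e}_i)\,e^{i\mathbf k\cdot\mathbf r_i}\Big|^2\Big\rangle .
$$

We write $\mathcal S_\perp$ and $\mathcal S_\parallel$ when $\mathbf e$ is perpendicular or parallel to $\mathbf k$. The bulk susceptibility is $\chi_b=\mathcal S_{\mathbf e}(0)$.

**Theorem 1.** *Given $\Lambda,\varepsilon>0$, there are $\tau_0>0$ and integers $n_0,L$ with the following property. If $D\le\Lambda\Delta$ and $0<T\le\Delta/\tau_0$, then along $n=n_0L^N$, $N\to\infty$:*

*(a) Charge order: $\langle(m^2-m_N^2)^2\rangle\to0$ for some numbers $m_N\ge1-\varepsilon$.*

*(b) Pinch points: $\chi_b$ stays bounded and bounded away from zero. For $\mathbf k=2\pi\mathbf p/n$, with fixed $\mathbf p\in\mathbb Z^3\setminus\{0\}$,*

$$
\mathcal S_\perp(\mathbf k)=\chi_b+o(1),\qquad \mathcal S_\parallel(\mathbf k)\le\frac{\chi_b}{1+\chi_b}+o(1).
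$$

*The transverse modes are asymptotically Gaussian and independent of $m$.*

Thus the structure factor remains direction dependent as $\mathbf k\to0$. Since $\Lambda$ is arbitrary, the theorem covers every $J_{nn}/D_{nn}<\lambda_*$ at low temperature. In terms of density it takes the following form.

**Theorem 2.** *Given $\theta,\varepsilon>0$, there are $\rho_*<2$ and $n_0,L$ such that (a) and (b) hold for all $T\ge\theta D_{nn}$ and all $J_{nn}$ for which $\limsup_N\rho>\rho_*$.*

In particular, the boundary of the ordered phase cannot approach $\rho=2$ as $T\to\infty$.

## III. Comparison between the dipolar and a finite-range model

We first smear the dipoles so that the AIAO states have no magnetisation at any point. Let $G$ be a periodic solution of $-\nabla^2G=\sum_{y\in\mathbb Z^3}\delta_y-1$. Take a smooth $\vartheta\ge0$ with compact support and cubic symmetry, equal to 1 near the origin, whose integer translates add up to 1. Then

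$$w=\delta_0+\nabla^2(\vartheta G)$$

is smooth and compactly supported, and its integer translates also add up to 1. Define

$$
M(x)=\sqrt{4\pi Da^3}\sum_iS_i\hat{\mathbf e}_i\,w(x-\mathbf r_i),\qquad \sigma(x)=\tfrac1{16}\sum_iS_i\,w(x-\mathbf r_i).
$$

The $\hat{\mathbf e}_i$ in a cell sum to zero. Hence $M=0$ and $\sigma=\pm1$, except within a bounded distance of broken bonds, and

$$
\textstyle\int|M|\le C\sqrt D\,b,\qquad\|M\|^2\le CDb,\qquad\|\nabla\sigma\|^2\le Cb .\tag{3}
$$

Call an energy *local* if it is a sum of terms $S_iS_j-1$ with periodic couplings of finite range. Let $P(\mathbf k)=\mathbf k\mathbf k/k^2$ be the longitudinal projector, with $P(0)=0$. The function $(1-\hat w^2)/k^2$ is the Fourier transform of a compactly supported distribution. Smearing therefore changes the interaction only over a finite range:

$$
\mathcal H-E_0=H_0+\tfrac12(M,PM),\qquad H_0\text{ local}.\tag{4}
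$$

This gives $\mathcal H-E_0\ge(-2J_{nn}-CD)b$, so $\lambda_*>-\infty$. Flipping one spin shows that $\lambda_*<\infty$.

Let $g(k)$ be the squared Fourier transform of a smooth radial probability density supported in the ball of radius $\frac12$, and put $g_r(k)=g(rk)$. By Newton's theorem $P(1-g_r)$ has range $r$, so

$$H_r=\mathcal H-E_0-\tfrac12(M,Pg_rM)$$

is local. It inherits almost all of (2).

**Lemma 1.** *For every $\eta>0$ there are arbitrarily large integers $R$ such that $H_R\ge(2\Delta-\eta D)\,b$ on every box whose side is a multiple of $R$.*

*Proof.* Since $\Delta$ enters only through the term $2\Delta b$, we may set $\Delta=0$ and $D=1$. It suffices to show $H_R\ge-C\eta b$.

Put $I=\lceil1/\eta\rceil$. Choose lengths $\ell_1\ll r_1\ll\ell_2\ll\dots\ll r_I\ll\ell_{I+1}\ll R$, each a sufficiently large multiple of the previous one. Let $\Pi_i$ average over a grid of cubes of side $\ell_i$. These are nested orthogonal projections, so by (3) some $i\le I$ satisfies

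$$\|\Pi_iM-\Pi_{i+1}M\|^2\le C\eta b.\tag{5}$$

Write $\ell=\ell_{i+1}$ and $r=r_i$. Call a cube $B$ of side $\ell$ *dense* if $\int_B|M|\ge\eta\ell^3$. There are at most $Cb/(\eta\ell^3)$ dense cubes.

We cut $S$ into pieces. One piece is $S$ with all spins in dense cubes set to $+1$. The others are the restrictions of $S$ to the dense cubes, each viewed as a periodic box of side $\ell$. Cutting affects local quantities only near the faces of dense cubes. So the sum of $H_r$ over the pieces differs from $H_r(S)$ by at most $C_rb/(\eta\ell)\le\eta b$. The same bound holds for the total squared norm of the changes in $M$.

On any of these boxes, Poincaré's inequality gives, for a field $F$ with mean $\bar F$,

$$(F,Pg_rF)^{1/2}\le\|\Pi_iF-\bar F\|+C(\ell_i/r)\|F\|.$$

We apply this to the magnetisation of each piece. On a dense cube the mean of $M$ is $\Pi_{i+1}M$, so (5) controls the first term. On the union of the other cubes we use (5) together with $\int|\Pi_{i+1}M|^2\le\eta\int|M|\le C\eta b$.

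The sum of $(M,Pg_rM)$ over the pieces is therefore at most $C\eta b$. Each piece has $\mathcal H-E_0\ge0$, whence $H_r(S)\ge-C\eta b$. Finally, $g_R\le g_r+\eta$ for large $R$, so $H_R\ge H_r-C\eta b$. ∎

## IV. Role of the long-range field

### A. Contours in a fluctuating field

Take a large $R$ from Lemma 1 with $\eta=1/\Lambda$, so that $H_R\ge\Delta b$. From now on the unit of length is $n_0=8R$ cells, and $M$ is rescaled to preserve its scalar products. The box has side $L^N$, with $L$ odd, and the origin is the centre of an up tetrahedron. The cutoff $g_R$ becomes the fixed function $\gamma(k)=g(k/8)$.

We introduce real parameters $|c|\le1$ and $|\chi|\le\frac14$, to be chosen in Sec. IV D. Put $\tau=\Delta/T$ and $u=T^{-1/2}M+c\nabla\sigma$. Since $P\nabla\sigma=\nabla\sigma$,

$$(\mathcal H-E_0)/T=H'+\tfrac12(u,P\gamma u),$$

where $H'$ is local, with range less than $\frac14$. By (3), for large $\tau$,

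$$H'\ge[\tau-C_\Lambda(1+\sqrt\tau)]\,b\ge\tau b/2.\tag{6}$$

For a smooth vector field $h$ and a number $t$, define

$$Z_0(h,t)=e^{\chi(h,h)/2}\sum_S\exp\big[-H'+i(h,u)+tL^{3N}m\big].$$

The factor $e^{-(u,P\gamma u)/2}$ is the average of $e^{i(h,u)}$ over a Gaussian field of covariance $P\gamma$. We absorb $e^{-\chi(h,h)/2}$ into this measure and complete the square. The result is

$$
\big\langle e^{i(f,u)+zm}\big\rangle=e^{-\chi(f,\tilde f)/2}\,\frac{\mathbb E\,Z_0(h+\tilde f,zL^{-3N})}{\mathbb E\,Z_0(h,0)},\qquad\tilde f=(1+\chi P\gamma)^{-1}f,\tag{7}
$$

where $h$ now has covariance $\Gamma=P\gamma/(1+\chi\gamma)$.

A *$j$-block* is a closed cube of side $L^j$ centred on a point of $L^j\mathbb Z^3$. Blocks *touch* if they intersect. A *labelling* assigns $s_B\in\{+1,-1,0\}$ to each block, with no $+1$ touching a $-1$. Its *contours* $X$ are the connected components of the blocks labelled 0, and $|X|$ counts their blocks. At each scale we will have

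$$
Z_j(h,t)=\sum_s\exp\Big[\sum_Bv_j(B,s_B,h,t)\Big]\prod_XK_j(X,s,h,t),\tag{8}
$$

$$
v_j(B,s,h,t)=e_j+s\Big(m_jL^{3j}t-ic_j\int_B\nabla\cdot h\Big)+\frac{\chi_j}2\int_Bh\cdot h,\tag{9}
$$

with real couplings. The weight $K_j(X)$ is analytic in $(h,t)$. It depends on $h$ only within $X$, and on $s$ only through the blocks touching $X$. It has the following symmetries:

- invariance under block translations and under the tetrahedral group about a block centre;
- invariance under $(s,h,t)\to(-s,-h,-t)$;
- complex conjugation under $h\to-h$, for real $h$ and $t$.

To obtain (8) at $j=0$, give a block the label $\pm1$ if all spins in it and in the 26 touching blocks equal $\pm1$. Give it the label 0 otherwise. Write $(h,\nabla\sigma)=-\int\sigma\,\nabla\cdot h$. A block labelled $\pm1$ then contributes (9) with $(e_0,m_0,c_0,\chi_0)=(0,1,c,\chi)$. Each remaining constraint, and each non-zero term of $H'$, belongs to a single contour. The spin sum at fixed labels therefore factorises, which defines $K_0$.

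The bound (6) holds for each contour separately, even one that winds around the box. Indeed, its broken bonds meet every elementary loop of the lattice an even number of times. On a box of twice the side, their periodic repetition is thus the full set of broken bonds of some configuration, to which (6) applies.

A contour has at least $|X|/27$ broken bonds, and a real field contributes only a phase. Consequently

$$
|K_0(X,s,h+f,t)|\le\exp\big\{-[\tau/54-C_\Lambda(1+\sqrt\tau)]\,|X|\big\}\tag{10}
$$

for real $h$, $|t|\le1$, and complex $f$ with $\int_B(|f|^2+|\nabla f|^2)\le1$ on each block of $X$.

### B. Fluctuations scale by scale

Define $\Phi_0=0$ and, for $j\ge1$,

$$
\Phi_j=\frac{\gamma\,[1-(\chi\gamma)^{2L^j}]}{1+\chi\gamma}\Big[1-\prod_{i=1}^j\gamma(L^ik)\Big].
$$

Both factors are non-negative and increase with $j$. The first is a polynomial in $\gamma$, so $\Phi_j$ has range at most $L^j/2$ in real space. Since $\Phi_j$ is radial and vanishes at $k=0$, $P\Phi_j$ has the same range.

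We can thus write $h=\zeta_0+\dots+\zeta_N$, with independent smooth Gaussian fields. Their covariances are $\Gamma_j=P(\Phi_{j+1}-\Phi_j)$ for $j<N$, of range at most $L^{j+1}/2$, and $\Gamma_N=\Gamma-P\Phi_N$. They satisfy

$$\textstyle\sum_{l\ge j}\Gamma_l\le2\gamma(L^jk)+2\cdot16^{-L^j}\gamma(k).\tag{11}$$

We measure fields by

$$\|h\|_{j,X}^2=4^{-j}\sum_{\nu=0}^5L^{2j\nu}\int_X|\nabla^\nu h|^2 .$$

As $\gamma$ decays faster than any power, (11) gives, for a union $X$ of $j$-blocks and any fields $\xi_l$,

$$
\Big\|\sum_{l\ge j}\Gamma_l^{1/2}\xi_l\Big\|_{j,X}^2\le C4^{-j}\sum_l\|\xi_l\|^2,\qquad\mathbb E\|\zeta_j\|_{j,X}^2\le C4^{-j}|X|.\tag{12}
$$

The constants do not depend on $L$, $j$, $N$ or $\chi$.

Large fields are controlled by non-negative quadratic forms. Starting from $q_0(X,h)=\kappa\|h\|_{0,X}^2$, define

$$
\begin{aligned}
p_j(X,h)&=q_j(X,h)+\kappa\|h\|_{j,X}^2,\\
q_j^*(X,h)&=\sup_\xi\big[p_j(X,h+\Gamma_j^{1/2}\xi)-\tfrac12\|\xi\|^2\big],\\
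q_{j+1}(X,h)&=q_j^*(X,h)+\kappa\|h\|_{j+1,X}^2 .
\end{aligned}
$$

They increase with $X$ and depend only on $h$ within $X$.

**Lemma 2.** *For a small absolute constant $\kappa$ and any union $X$ of $j$-blocks,*

$$\mathbb E\,e^{p_j(X,h+\zeta_j)}\le2^{|X|}e^{q_j^*(X,h)}.$$

*Moreover, $q_j$ is additive over sets at distance at least $L^j$.*

*Proof.* Unrolling the recursion gives

$$
q_j^*(X,h)=\sup_{\xi_0,\dots,\xi_j}\Big[2\kappa\sum_{i=0}^j\Big\|h+\sum_{l=i}^j\Gamma_l^{1/2}\xi_l\Big\|_{i,X}^2-\tfrac12\sum_l\|\xi_l\|^2\Big].
$$

Use $(x+y)^2\le2x^2+2y^2$, the first bound in (12), and $\|h\|_{i,X}^2\le4^{j-i}\|h\|_{j,X}^2$. For small $\kappa$ we get $p_j\le q_j^*\le6\kappa4^j\|h\|_{j,X}^2$.

By (12), the form $p_j(X,\Gamma_j^{1/2}\xi)$ then has operator norm at most $C\kappa$ and trace at most $C\kappa|X|$. Completing the square,

$$\mathbb E\,e^{p_j(X,h+\zeta_j)}=e^{q_j^*(X,h)}\,\mathbb E\,e^{p_j(X,\zeta_j)}\le e^{q_j^*(X,h)+C\kappa|X|}.$$

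Additivity follows by induction from this identity and the finite range of $\Gamma_j$. ∎

For a constant $A>1$, let $\|K\|_j$ be the least number such that

$$|K(X,s,h+f,t)|\le\|K\|_j\,A^{-|X|}e^{q_j(X,h)}.$$

Here $h$ is real, $|t|\le L^{-3j}$, and $f$ is complex with $\|f\|_{j,B}\le1$ on each block of $X$. For the couplings we use

$$|\chi,c|_j=4^j|\chi|+2^jL^{j/2}|c|.$$

### C. One coarse-graining step

**Lemma 3.** *There are absolute constants $L,A,\bar\epsilon$ with the following property. Suppose that $j<N$, $\|K_j\|_j\le\epsilon\le\bar\epsilon$, $|\chi_j,c_j|_j\le\epsilon$ and $|m_j-1|\le\frac12$. Then $Z_{j+1}(h,t)=\mathbb E\,Z_j(h+\zeta_j,t)$ has the form (8), with*

$$\|K_{j+1}\|_{j+1}\le\epsilon/2.$$

*The increments of the couplings obey $|\delta m|+|\delta\chi,\delta c|_j\le\epsilon/4$.*

*Proof.* We write $\zeta=\zeta_j$.

**Extraction.** Call a connected set of at most eight $j$-blocks *small*. Such a set cannot separate the blocks around it, so the labels around a small contour agree. For small $Y$, put

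$$k_Y(h,t)=e^{-m_jL^{3j}t|Y|}\,\mathbb E\,K_j(Y,+,h+\zeta,t).$$

By Lemma 2, in the domain of the norm,

$$|k_Y(h+f,t)|\le\beta\,e^{q_j^*(Y,h)},\qquad\beta=C\epsilon A^{-|Y|}.\tag{13}$$

Consider the Taylor terms $k^0+k^tt+k^1[h]+k^2[h,h]$ of $k_Y$ at zero. Cauchy's inequalities bound $k^0$ and $L^{-3j}k^t$ by $\beta$. They bound $k^1$ and $k^2$ by $C\beta$ with respect to $\|\cdot\|_{j,Y}$.

For a block $B\subset Y$, let $h_B$ be the affine field with the same mean and mean gradient on $B$ as $h$. Set

$$
\varphi(Y,B,s)=\frac1{|Y|}\Big\{k^0+s\big(k^tt+k^1[h_B]\big)+L^{-3j}\int_Bk^2[h(x),h(x)]\,dx\Big\},
$$

where $h(x)$ is regarded as a constant field. Define

$$\delta v(B,s)=\sum_{Y\supset B}\varphi(Y,B,s)+\frac{\chi_j}2\,\mathbb E\int_B\zeta\cdot\zeta .$$

The tetrahedral group fixes no non-zero vector, and the only matrices it fixes are multiples of the identity. Hence $\delta v$ has the form (9). Its couplings are real by the conjugation symmetry.

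On $Y$, a constant unit field has norm at most $C2^{-j}L^{3j/2}$. A linear field with unit gradient, vanishing at the centre of $B$, has norm at most $C2^{-j}L^{5j/2}$. It follows that

$$|\delta m|+|\delta\chi,\delta c|_j\le C\epsilon/A,$$

which is at most $\epsilon/4$ for large $A$. We obtain $v_{j+1}$ by summing $v_j+\delta v$ over the $j$-blocks of a $(j+1)$-block.

**The new contours.** Let $F(Y)=-\sum_{B\subset Y}\varphi(Y,B,s_B)$. When $Y$ is a single block $B$, add to this the centred variable $v_j(B,s_B,h+\zeta,t)-\mathbb E\,v_j(B,s_B,h+\zeta,t)$. For every labelling,

$$\sum_Bv_j(B,s_B,h+\zeta,t)=\sum_B(v_j+\delta v)(B,s_B,h,t)+\sum_YF(Y).$$

Expand $\prod_Y[1+(e^{F(Y)}-1)]$ as a sum over families $\mathcal Y$ of small sets. Label a $(j+1)$-block 0 if it contains a block of a contour or of a member of $\mathcal Y$. Otherwise give it the common label of its sub-blocks. This is again a labelling.

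Its contours $U$ are at least $L^{j+1}$ apart, so the average over $\zeta$ factorises. We recover (8), with

$$
K_{j+1}(U)=\sum_{s,\mathcal Y}\Omega(s)\,\mathbb E\Big[\prod_XK_j(X,s,h+\zeta,t)\prod_{Y\in\mathcal Y}\big(e^{F(Y)}-1\big)\Big],\tag{14}
$$

$$\Omega(s)=\exp\sum_{B\subset U}s_B\Big(m_{j+1}L^{3j}t-ic_{j+1}\int_B\nabla\cdot h\Big).$$

The sum runs over labellings and families within $U$ which agree with the surrounding labels and produce exactly $U$. Locality and the symmetries are preserved.

**General bounds.** We evaluate (14) at $(h+f,t)$ in the domain of $\|\cdot\|_{j+1}$. Sobolev's inequality on a $(j+1)$-block bounds derivatives up to third order pointwise. The fourth and fifth derivatives gain a factor $L^{-4}$ directly from the definition of the norm. So for small $Y\subset U$, $x\in B\subset Y$ and any field $\psi$,

$$
\begin{aligned}
\|\psi\|_{j,Y}&\le CL^{-3/2}\|\psi\|_{j+1,\bar Y},\\
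\|\psi-\psi(x)\|_{j,Y}&\le CL^{-5/2}\|\psi\|_{j+1,\bar Y},\\
\|\psi-\psi_B\|_{j,Y}&\le CL^{-7/2}\|\psi\|_{j+1,\bar Y}.
\end{aligned}\tag{15}
$$

Here $\bar Y$ is the union of the $(j+1)$-blocks that contain a block of $Y$. In particular, $\|f\|_{j,B}\le\frac12$ for large $L$. Also $|\Omega|\le e^{3|U|}$ for small $\bar\epsilon$, since the real field contributes only a phase.

Next, $|F(Y)|\le C\epsilon\mathcal N$, where $\mathcal N=1+\|h\|_{j,Y}^2+\|h+\zeta\|_{j,Y}^2$. For fixed $\kappa'>0$ and small $\bar\epsilon$, this gives

$$|e^F-1|\le C_{\kappa'}\epsilon\,e^{\kappa'\mathcal N},\qquad|e^F-1-F|\le C_{\kappa'}\epsilon^2e^{\kappa'\mathcal N}.\tag{16}$$

Each block belongs to a bounded number of small sets. We can therefore take $\kappa'=\kappa/C$ so that

$$\prod_{Y\in\mathcal Y}e^{\kappa'(\mathcal N-1)}\le\exp\big(\kappa\|h+\zeta\|_{j,U}^2+\kappa\|h\|_{j+1,U}^2\big).$$

By Lemma 2, the field-dependent factors in any term of (14) then average to at most $2^{L^3|U|}e^{q_{j+1}(U,h)}$. There are at most $C_L^{|U|}$ terms.

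Finally, a connected set $X$ which is not small has $|\bar X|\le\frac89|X|$ when $L\ge37$. To see this, walk around a spanning tree of $X$ and cut the walk into pieces of $L$ blocks. Each piece meets at most eight large blocks, so $|\bar X|\le8\lceil2|X|/L\rceil$.

We now divide (14) into three kinds of terms.

**(i) A single contour that is not small.** These terms contribute at most $\epsilon\sup_U(C_LA^{-1/8})^{|U|}$ to the norm. For large $A$ this is $C_LA^{-1/8}\epsilon$.

**(ii) Two or more factors.** Apart from its field dependence, a factor supported on $X$ is at most $C_A\epsilon A^{-9|\bar X|/8}$. For small sets this holds because $|\bar X|\le8$. The sets $\bar X$ cover $U$. If $A^{1/8}\ge C_L$, these terms therefore contribute at most $C_A\epsilon^2$.

**(iii) A single small set $Y$.** It occurs once as a contour and once as a member of $\mathcal Y$. By symmetry we may take the surrounding label to be $+$. Let $\Omega_+$ be the value of $\Omega$ when all labels are $+$. By (16) and the bounds on $\delta m$ and $c_{j+1}$, the two terms add up to

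$$\Omega_+\Big[k_Y-\sum_{B\subset Y}\varphi(Y,B,+)\Big],\tag{17}$$

up to errors of total norm at most $C_{L,A}\epsilon^2$.

To bound (17), consider $\lambda\mapsto k_Y(\lambda(h+f),\lambda^2t)$, and put $\omega=1+\|h\|_{j+1,U}$. By the first line of (15), the bound (13) applies within a distance $L^{3/2}/(C\omega)$ of each $\lambda\in[0,1]$. The Taylor remainder after second order is thus at most $C\beta L^{-9/2}\omega^3e^{q_j^*(Y,h)}$.

By the rest of (15), replacing the argument of $k^1$ by its affine approximation costs $C\beta L^{-7/2}\omega$. Replacing the arguments of $k^2$ by constant fields costs $C\beta L^{-4}\omega^2$.

There are at most $CL^3$ choices of $Y$, each with $|U|\le|Y|\le8$. Also $\omega^3\le Ce^{\kappa\|h\|_{j+1,U}^2}$. The terms (17) therefore contribute at most $CL^{-1/2}\epsilon$.

Altogether,

$$\|K_{j+1}\|_{j+1}\le\big(CL^{-1/2}+C_LA^{-1/8}+C_{L,A}\epsilon\big)\,\epsilon .$$

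Choose first $L$, then $A$, and then $\bar\epsilon$, so that each term in the bracket is at most $\frac16$. ∎

### D. Choice of the two parameters

We may assume $\varepsilon\le\min(\bar\epsilon,\frac14)$. Put $\epsilon_j=2^{-j}\varepsilon$. By (10), there is $\tau_0$ such that $\|K_0\|_0\le\varepsilon$ for all $\tau\ge\tau_0$ and $|c|\le1$.

Consider trial sequences $(\chi_j,c_j)_{0\le j<N}$ with $|\chi_j,c_j|_j\le\epsilon_j$. They form a compact convex set. Given one, set $(\chi,c)=(\chi_0,c_0)$ and apply Lemma 3 repeatedly, using the trial couplings at each scale. This gives $\|K_j\|_j\le\epsilon_j$ and $|m_j-1|\le\varepsilon/2$, together with increments $(\delta\chi_j,\delta c_j)$.

The new sequence

$$(\chi_j',c_j')=-\sum_{i=j}^{N-1}(\delta\chi_i,\delta c_i)$$

lies in the same set. It depends continuously on the trial sequence: at fixed $N$, every weight is a finite sum of uniformly convergent Gaussian integrals whose coefficients and covariances vary continuously.

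Brouwer's theorem provides a fixed point. There the trial couplings follow the true recursion, and $\chi_N=c_N=0$.

At scale $N$ the box is a single block, with three possible labels, so

$$Z_N(h,zL^{-3N})=e^{e_N}\,[\,2\cosh(m_Nz)+K_N\,].$$

We average over $\zeta_N$ using Lemma 2 and substitute in (7):

$$
\big\langle e^{i(f,u)+zm}\big\rangle=\exp\Big[-\frac12\Big(f,\frac{\chi}{1+\chi P\gamma}f\Big)\Big]\Big[\cosh(m_Nz)+O(2^{-N})\Big].\tag{18}
$$

This holds uniformly for complex $z$ and $f$ with $|z|\le1$ and $\|\tilde f\|_N\le1$.

## V. Charge order with spin disorder

### A. Bragg peaks and pinch points: proof of Theorem 1

Set $f=0$ in (18). Cauchy's inequalities give $\langle m^2\rangle=m_N^2+O(2^{-N})$ and $\langle m^4\rangle=m_N^4+O(2^{-N})$. This proves (a).

Now let $f$ be a normalised Fourier mode with a fixed integer wave vector $\mathbf p$. Then $\|\tilde f\|_N=O(2^{-N})$ and $\gamma(k)\to1$. So (18) applies to any fixed complex combination of such modes, and it determines their moments.

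For uniform or transverse $f$ we have $(f,\nabla\sigma)=0$, and so $(f,u)=T^{-1/2}(f,M)$. Since $\hat w(k)\to1$, we obtain

$$\chi_b=\chi+o(1),\qquad\mathcal S_\perp=\chi+o(1).$$

The product form of (18) gives the Gaussian limit and the independence from $m$.

For longitudinal $f$, the variance of $(f,u)$ is $\chi/(1+\chi)+o(1)$. Choose $f$ to be a cosine centred on a spin site. Inversion through that site preserves $\mathcal H$ and each $\hat{\mathbf e}_i$. It leaves $(f,M)$ unchanged and reverses $(f,\nabla\sigma)$. These two variables are thus uncorrelated, and their variances add. This yields the bound on $\mathcal S_\parallel$.

It remains to show that $\chi_b$ stays away from zero. Write $\mathcal H/T=\sum_{i<j}W_{ij}S_iS_j$, up to a constant. By (4), the operator norm $\|W\|$ is bounded uniformly in $n$. In the rest of this section the constants depend on that bound. The local fields $y_i=-\sum_jW_{ij}S_j$ obey $\sum_iy_i^2\le\|W\|^2N_s$. Hence, in every configuration,

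$$y_i^2\le2\|W\|^2\quad\text{on at least half of the sites.}\tag{19}$$

The variable $\alpha_i=S_i-\tanh y_i$ has zero mean given the other spins. It follows that $\langle\alpha_iS_j\rangle=\delta_{ij}\langle\operatorname{sech}^2y_i\rangle$. For $i\ne j$, expanding $\tanh y_j$ in the term $W_{ij}S_i$ gives

$$\langle\alpha_i\alpha_j\rangle=W_{ij}\langle\operatorname{sech}^2y_i\,\operatorname{sech}^2y_j\rangle+O(W_{ij}^2).$$

Take $\mathbf e$ along $[100]$ and put $d_i=\mathbf e\cdot\hat{\mathbf e}_i=\pm1/\sqrt3$. Since $\sum_jW_{ij}^2\le\|W\|^2$, we have $\langle(\sum_id_i\alpha_i)^2\rangle\le CN_s$. The Cauchy–Schwarz inequality and (19) now give

$$
\Big\langle\Big(\sum_id_iS_i\Big)^2\Big\rangle\ge\frac{\big(\frac13\sum_i\langle\operatorname{sech}^2y_i\rangle\big)^2}{CN_s}\ge\frac{N_s}{C'} .
$$

This bounds $\chi_b$ from below. ∎

### B. High temperatures: proof of Theorem 2

Take $\Lambda=1$ in Theorem 1, and let $\tau_1=\max(\tau_0,1/\theta)$. If $T\ge\theta D_{nn}$ and $\Delta\ge\tau_1T$, both hypotheses of that theorem hold. So it suffices to show that $\Delta\le\tau_1T$ forces $\rho\le\rho_*<2$.

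At $\Delta=\tau_1T$, the norm $\|W\|$ is bounded in terms of $\theta$ and $\tau_1$ alone. Given the other spins, $S_i$ differs from a chosen neighbour with probability at least $(1+e^{2|y_i|})^{-1}$. By (19), $\langle b\rangle\ge\delta N_s$ for some $\delta(\theta,\tau_1)>0$.

The same bound holds for smaller $\Delta$, because $\partial\langle b\rangle/\partial\Delta=-(2/T)\operatorname{Var}b\le0$.

A double monopole has no broken bonds, and any other tetrahedron has at most four. There are $N_s/2$ tetrahedra, so $\langle b\rangle\le2N_s(2-\rho)$. We may therefore take $\rho_*=2-\delta/2$. ∎

## VI. Conclusions

We have proved that the double monopole crystal of the DSIM survives thermal fluctuations for every $J_{nn}/D_{nn}$ below its exact ground-state boundary. We have also proved that charge order persists, at fixed high density, to arbitrarily high temperature, as the simulations of Ref. [4] indicated.

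Throughout this region the order coexists with sharp pinch points. The coexistence proposed in Ref. [4] therefore needs neither fine tuning nor a large fraction of single monopoles. In agreement with Refs. [7,8], the singularity found here comes from the long-range interaction, so it does not by itself identify a Coulomb phase.

Several questions remain open. Our constants are not optimised, and we have not shown that $\rho_*$ can be lowered to the simulated value of about $1.4$. The thermodynamic limit is taken along a geometric sequence of boxes. We expect the bound on $\mathcal S_\parallel$ to be an equality, but have not proved it. The first order dome, the tri-critical point and the re-entrance lie outside the region treated here.
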